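\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\len}{\operatorname{len}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Hit}{\textsc{Hitting}(\oplus)}
\newcommand{\Res}{\textsc{Res}(\oplus)}

\title{On Parity Decision Trees for Covers by Affine Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a cover of $\F_2^n$ by $N$ coloured affine subspaces, in which subspaces of different colours are disjoint, we consider the problem of finding the colour of a point by parity queries. For covers by subcubes, Ehrenfeucht and Haussler (1989) obtained a decision tree with quasi-polynomially many leaves. We show that the same holds for arbitrary affine subspaces: there is a parity decision tree with $2^{O(\log^2N\log\min\{n,N\})}$ leaves, and it can be built in quasi-polynomial time. This settles the P versus NP$\,\cap\,$coNP question for the size of parity decision trees. The exponent is optimal up to its last logarithmic factor, and the result extends to cosets in finite abelian groups. As an application, we show that tree-like resolution over parities quasi-polynomially simulates the proof system $\Hit$ of Filmus, Hirsch, Riazanov, Smal and Vinyals (2024).
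\end{abstract}

\section{Introduction}\label{intro}

An \emph{affine subspace} of $\F_2^n$ is the non-empty solution set of a system of linear equations. A \emph{coloured cover} is a finite family $\cC$ of affine subspaces, each carrying a colour, such that
\begin{equation}\label{cover}
\bigcup_{C\in\cC}C=\F_2^n,\qquad\text{and}\qquad C\cap C'=\emptyset\ \text{ whenever $C$ and $C'$ have different colours.}
\end{equation}
Members of the same colour may overlap. By \eqref{cover}, every point has a well-defined colour. With two colours, this is a Boolean function $f$, and $\cC$ is a pair of \emph{DNFs of parities} \citep{CS16}, one for $f$ and one for its negation. When all colours are distinct, $\cC$ is a partition of the space.

A \emph{parity decision tree} is a binary tree whose nodes are labelled by affine subspaces. The root is labelled by $\F_2^n$. An internal node labelled by $D$ queries a linear form that is not constant on $D$, and its children are labelled by the two resulting halves of $D$. The \emph{size} of the tree is its number of leaves. The tree \emph{resolves} $\cC$ if each leaf meets members of only one colour. Logarithms are to base $2$.

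\medskip

We study the following problem:
\begin{itemize}
\item[] \textsc{Resolve}$(\cC)$: Given a family $\cC$ of $N$ coloured affine subspaces of $\F_2^n$ satisfying \eqref{cover}, find a parity decision tree of small size that resolves $\cC$.
\end{itemize}
The leaves of any tree for $f$ form a coloured cover. The question is how much is lost in the opposite direction. For two colours, it is the question of P versus NP$\,\cap\,$coNP for the size of parity decision trees.

\medskip

When all members of $\cC$ are \emph{subcubes}, the method of \citet{EH89} gives an ordinary decision tree of size $2^{O(\log^2N\log n)}$, and \citet{JRSW99} showed that size $2^{\Omega(\log^2N)}$ can be necessary. \citet{FHRSV24} used such an upper bound to simulate their proof system \textsc{Hitting}, based on subcube partitions, by tree-like resolution. They also introduced the system $\Hit$, based on affine partitions, to which their simulation does not apply.

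For affine subspaces, \citet{ZS10} proved the corresponding statement for \emph{depth}: it is at most the product of the largest codimensions in the two colour classes. This gives no quasi-polynomial bound in $N$, since a small cover may need members of codimension $n$. Fourier methods give size $2^{A^2}n^{2A}$ for functions of spectral norm $A$ \citep{STV17}, which for a two-coloured partition is exponential in $N$. The recent bound of \citet{Z26} is logarithmic in $A$ for depth, but grows exponentially with the $\F_2$-degree of $f$. Moreover, another size theorem for ordinary trees, the derandomization of \citet{CDMRS23}, is false for parity trees \citep{CHHNPS25}. To our knowledge, it has remained open whether affine covers, or even affine partitions, have trees of quasi-polynomial size. We prove that they do.

\begin{theorem}\label{t-main}
Let $n,N\ge2$. Every coloured cover of $\F_2^n$ by $N$ affine subspaces is resolved by a parity decision tree of size
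\[
s=2^{O(\log^2N\,\log\min\{n,N\})}\le 2^{O(\log^3N)}.
\]
Such a tree can be found in time $2^{O(\log^2N\log\min\{n,N\})}\poly(n)$.
\end{theorem}

The bound for subcubes rests on a \emph{frequent} variable, one that is fixed by a large fraction of the members of some colour. The same principle drives the dualization algorithm of \citet{FK96}. It fails for parities, as the following example shows.

\smallskip

\noindent\emph{Example}: Let the input be a $d\times d$ matrix $X$ and a vector $b$ over $\F_2$, and let $f=1$ if $Xw=b$ has a solution $w$. The ones of $f$ are covered by the $2^d$ subspaces $\{Xw=b\}$, and the zeros by the $2^d-1$ subspaces $\{u^TX=0,\ u^Tb=1\}$ with $u\neq0$. The linear forms constant on $\{Xw=b\}$ are the forms $u^T(Xw+b)$, $u\in\F_2^d$. Those constant on $\{u^TX=0,\ u^Tb=1\}$ are the forms $u^T(Xw+\beta b)$, $w\in\F_2^d$, $\beta\in\F_2$. So a non-zero form is constant on at most one member of each colour, and either answer to a first query rules out at most two members.

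\smallskip

Our way around this resembles the idea that \citet{E08,E22} used for dualization over hypergraphs and distributive lattices. There, when no single element is a good branching point, one decomposes along a whole \emph{balanced set}, and measures progress by a volume that counts pairs of members. Here we use such a volume, choose a subspace that is balanced in a different sense, and branch over all its cosets at once. The way we choose this subspace and count its cosets is related to the cut-counting bound of \citet{K93} and its version for linear codes by \citet{KPS24}.

In Section~\ref{groups}, we state the result for finite abelian groups and derive some corollaries. The proof is in Sections~\ref{decomp} and~\ref{alg-sec}. Section~\ref{apps} gives the application to proof complexity, and shows that the exponent in Theorem~\ref{t-main} cannot be reduced below the order of $\log^2N$.

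\section{Covers of abelian groups by cosets}\label{groups}

Let $G$ be a finite abelian group. Its \emph{length} $\len(G)$ is the number of prime factors of $|G|$, counted with multiplicity. Thus $\len(G)=\len(M)+\len(G/M)$ for every subgroup $M\le G$, and $\len(\F_2^n)=n$. The length of a coset is that of its subgroup. Coloured covers of $G$ are defined as in \eqref{cover}, with cosets in place of affine subspaces.

A \emph{splitting tree} is a rooted tree whose nodes are labelled by cosets, with $G$ at the root. If an internal node is labelled by a coset $D$ of $G'$, then its children are labelled by all the cosets, contained in $D$, of one proper subgroup $M<G'$. Size and resolving are defined as before.

\begin{theorem}\label{t-group}
Let $G$ be a finite abelian group of length $n\ge1$, and let $p$ be the largest prime dividing $|G|$. Every coloured cover of $G$ by $N\ge2$ cosets is resolved by a splitting tree of size $2^{O(\log^2N\,\log(pn))}$.
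\end{theorem}

This implies the size bound of Theorem~\ref{t-main}. In $\F_2^n$, a split by a subspace of relative codimension $c$ can be replaced by $c$ levels of parity queries, with the same children at the bottom. It remains to reduce the dimension to at most $N^2$. We may assume that at least two colours occur. If $a+H$ and $a'+H'$ are disjoint, then $a-a'\notin H+H'$, so some linear form is constant on both and takes different values on them. Choose one such form for each pair of members of different colours. Let $L:\F_2^n\to\F_2^{n'}$ be a linear surjection whose kernel is the common kernel of these forms. Then $n'\le\min\{n,N^2\}$, and the images $L(C)$ form a coloured cover of $\F_2^{n'}$. A set $L^{-1}(E)$ meets $C$ if and only if $E$ meets $L(C)$. Hence a tree that resolves the images pulls back to a tree of the same size that resolves $\cC$.

\medskip

For partitions, the dependence on the group disappears altogether. \citet{Ko74} proved that if an abelian group is partitioned into $N$ cosets, then the intersection $H$ of their subgroups has finite index $\prod_jp_j^{e_j}$ (with $p_j$ prime), and $N\ge1+\sum_je_j(p_j-1)$. So $G/H$ has $n<N$ and $p\le N$. Giving every member its own colour, we obtain the following.

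\begin{corollary}\label{c-part}
Every partition of a finite abelian group into $N\ge2$ cosets is refined by the leaves of a splitting tree of size $2^{O(\log^3N)}$.
\end{corollary}

For cyclic groups, this says that every partition of the integers into $N$ residue classes has a refinement with $2^{O(\log^3N)}$ classes that arises by repeatedly splitting one class into classes of equal modulus.

The size of a parity decision tree can also be traded for depth, if stronger queries are allowed. A \emph{subspace query} asks whether the input lies in a given affine subspace.

\begin{corollary}\label{c-query}
Let $f:\F_2^n\to\{0,1\}$, and suppose that $f^{-1}(0)$ and $f^{-1}(1)$ are unions of $N\ge2$ affine subspaces in total. Then:
\begin{enumerate}
\item[(a)] $f$ can be evaluated deterministically with $O(\log^3N)$ subspace queries;
\item[(b)] two players holding $x$ and $y$ can compute $f(x+y)$ with $O(\log^3N)$ calls to an equality oracle;
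\item[(c)] given the subspaces, $|f^{-1}(1)|$ can be computed in time $2^{O(\log^3N)}\poly(n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take the tree of Theorem~\ref{t-main}, and keep the set of leaves that may still contain the input. While at least two remain, some node has between one third and two thirds of them below it. Asking whether the input lies in the label of that node discards at least a third. This gives (a). Part (b) follows because $x+y$ solves a system $Bz=c$ if and only if $Bx=By+c$. For (c), add up the cardinalities of the leaves of colour $1$.
\end{proof}

Part (b) concerns certificates given by linear equations. We do not decide whether P $=$ NP$\,\cap\,$coNP for general communication with an equality oracle, a model studied by \citet{PSS23}.

\section{Decomposition rules}\label{decomp}

For a coloured cover $\cC$ and a coset $E$, let $\cC^E:=\{C\cap E:~C\in\cC,\ C\cap E\ne\emptyset\}$ be the trace of $\cC$ on $E$. Colours and multiplicities are kept. After a translation, $\cC^E$ is a coloured cover of a subgroup, so it suffices to state the rules for a cover of a whole group $G$. Call an unordered pair of members \emph{conflicting} if their colours differ. The \emph{volume} $v(\cC)$ is the number of conflicting pairs. A tree resolves $\cC$ exactly when $v(\cC^E)=0$ for each leaf $E$.

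We write $H_C$ for the subgroup of which $C$ is a coset. For a probability distribution $\pi$ on cosets and a set $E$, let
\[
\alpha_\pi(E):=\Pr_{C\sim\pi}[C\cap E\ne\emptyset].
\]

The first proposition contains the only use of the covering condition. It supplies a subgroup of small index, and reduces the control of the volume to that of members which all avoid one coset of this subgroup.

\begin{proposition}\label{p1}
Let $\cC$ be a coloured cover of $G$ with at most $N$ members and $v(\cC)>0$, and let $C_0=a+V$ be a member of largest cardinality. Then $2\le|G/V|\le N$. Moreover, there is a distribution $\pi$ on the members disjoint from $C_0$ such that, for every coset $E$,
\begin{equation}\label{vol}
v(\cC^E)\le\alpha_\pi(E)\,v(\cC).
\end{equation}
\end{proposition}

\begin{proof}
Since the members cover $G$, we have $|C_0|\ge|G|/N$. Every conflicting pair has a member whose colour differs from that of $C_0$; assign the pair to one such member. This member is disjoint from $C_0$, which also shows that $V\ne G$. Let $\pi(C)$ be the fraction of conflicting pairs assigned to $C$. If a pair survives in $\cC^E$, then its assigned member meets $E$. This gives \eqref{vol}.
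\end{proof}

One could now split $G$ into the cosets of $V$, as in the depth bound of \citet{ZS10}. However, many of these cosets may meet almost all members, and then the same work is repeated below each of them. We therefore merge the cosets that few members tell apart. For a subgroup $M$ with $V\le M\le G$, define its \emph{degree} by
\[
\deg_\pi(M):=\Pr_{C\sim\pi}[M\le H_C+V].
\]
This is the probability that $C+V$ is a union of cosets of $M$. It can only decrease as $M$ grows. For $\theta>0$, call $M$ \emph{$\theta$-balanced} if
\begin{equation}\label{bal}
\deg_\pi(M)-\deg_\pi(M')\ge\theta\,\len(M'/M)\qquad\text{for all subgroups $M'$ with }M\le M'\le G.
\end{equation}
The group $G$ is trivially balanced, but does not give a split. The next proposition says that a proper subgroup is balanced, with a parameter depending only on the length of $G/V$.

\begin{proposition}\label{p2}
Let $V<G$, let $k:=\len(G/V)$ and $\theta:=1/(2k)$, and let $\pi$ be a distribution on cosets disjoint from $a+V$. Let $M$ maximize
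\begin{equation}\label{score}
\deg_\pi(M)+\theta\,\len(M/V)
\end{equation}
among all subgroups with $V\le M\le G$. Then $M\ne G$, and $M$ is $\theta$-balanced.
\end{proposition}

\begin{proof}
If $H_C+V=G$, then $C+V=G$, and so $C$ meets $a+V$. Hence $\deg_\pi(G)=0$, and \eqref{score} equals $1/2$ at $G$. It equals $1$ at $V$, so $M\ne G$. Comparing the values of \eqref{score} at $M$ and at $M'\ge M$ gives \eqref{bal}.
\end{proof}

A split along a balanced subgroup may still have one child that meets every member. The following proposition shows that, after raising to a suitable power, all the children together weigh barely more than such a child alone.

\begin{proposition}\label{p3}
In the setting of Proposition~\ref{p2}, suppose that no prime factor of $|G|$ exceeds $p$. Then, for every integer $K\ge1$,
\begin{equation}\label{moment}
\sum_{E\in G/M}\alpha_\pi(E)^K\le\big(1+p(1-\theta)^K\big)^k.
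\end{equation}
\end{proposition}

\begin{proof}
For a coset $C$, put $C^*:=C+V$ if $M\le H_C+V$, and $C^*:=G$ otherwise. In both cases, $C^*$ contains $C$ and is a coset of a subgroup containing $M$. So if $C$ meets $E\in G/M$, then $E\subseteq C^*$.

Draw $C_1,\ldots,C_K$ independently from $\pi$, and let
\[
I_0:=G,\qquad I_j:=C_1^*\cap\cdots\cap C_j^*.
\]
Each $E\in G/M$ is contained in $I_K$ with probability at least $\alpha_\pi(E)^K$. Thus the left side of \eqref{moment} is at most the expected number of cosets of $M$ in $I_K$.

If $I_j\ne\emptyset$, then $I_j$ is a coset of a subgroup $M_j\ge M$, and we set $t_j:=\len(M_j/M)$. If $I_j=\emptyset$, we set $t_j:=0$. Then $k\ge t_0\ge t_1\ge\cdots\ge t_K$, and $I_K$ contains at most $p^{t_K}$ cosets of $M$. It suffices to bound $\E[p^{t_K}]$.

Fix $C_1,\ldots,C_j$, and suppose that $t_j=t\ge1$. Apply \eqref{bal} with $M'=M_j$. With probability at least $\theta t$, the next coset $C=C_{j+1}$ satisfies
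\[
M\le H_C+V\qquad\text{and}\qquad M_j\not\le H_C+V.
\]
In that event, $I_{j+1}=I_j\cap(C+V)$ is either empty or a coset of $M_j\cap(H_C+V)$, which is a proper subgroup of $M_j$. Either way, $t_{j+1}\le t-1$. Consequently, for every $z\ge0$,
\begin{align*}
\E\big[(1+z)^{t_{j+1}}\mid C_1,\ldots,C_j\big]
&\le(1+z)^t\Big(1-t\,\frac{\theta z}{1+z}\Big)\\
&\le(1+z)^t\Big(1-\frac{\theta z}{1+z}\Big)^t=\big(1+(1-\theta)z\big)^t,
\end{align*}
where the second step is Bernoulli's inequality. The resulting bound also holds for $t=0$. Applying it for $j=K-1,\ldots,0$, starting from $z=p-1$, we get
\[
\E[p^{t_K}]\le\big(1+(1-\theta)^K(p-1)\big)^{t_0}\le\big(1+p(1-\theta)^K\big)^k.\qedhere
\]
\end{proof}

\section{A quasi-polynomial algorithm}\label{alg-sec}

Algorithm~\ref{alg} applies Propositions~\ref{p1} and~\ref{p2} recursively. The initial call is \textsc{Split}$(G,\cC)$. In step~\ref{s-large} and step~\ref{s-bal}, the coset $D$ and its cover are translated so that $D$ is a group.

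\begin{algorithm}[!htb]
\caption{\textsc{Split}$(D,\cC)$}\label{alg}
\begin{algorithmic}[1]
\Require A coset $D$ and a coloured cover $\cC$ of $D$
\Ensure A splitting tree with root $D$ that resolves $\cC$
\If{$v(\cC)=0$} \Return the leaf $D$ \label{s-leaf}
\EndIf
\State choose a largest member $a+V$ and the distribution $\pi$ \label{s-large}\hfill /* Proposition~\ref{p1} */
\State choose $M$, with $V\le M\le D$, maximizing \eqref{score} \label{s-bal}\hfill /* Proposition~\ref{p2} */
\ForAll{cosets $E$ of $M$ in $D$}
\State $\tau_E:=\textsc{Split}(E,\cC^E)$
\EndFor
\State \Return the tree with root $D$ and subtrees $\tau_E$
\end{algorithmic}
\end{algorithm}

Since $M$ is a proper subgroup, the length decreases at every recursive call. A cover of a single point has volume $0$. So the procedure terminates, and by step~\ref{s-leaf} its output resolves $\cC$.

\bigskip

\noindent{\bf Analysis of the size.}~ Let $n$, $p$ and $N$ be the parameters of the original instance, as in Theorem~\ref{t-group}, and put
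\[
K:=\big\lceil2\log N\cdot\ln(pn^2)\big\rceil.
\]
Consider a call on $(D,\cC)$ with $v:=v(\cC)>0$. The cover has at most $N$ members. By Proposition~\ref{p1}, the call has at most $|D/V|\le N$ children, and $k=\len(D/V)$ satisfies $1\le k\le\min\{n,\log N\}$. Hence
\[
(1-\theta)^K\le e^{-K/(2k)}\le\frac1{pn^2}.
\]
Combining \eqref{vol} and \eqref{moment}, we obtain
\begin{equation}\label{rec}
\sum_{E}v(\cC^E)^K\le\Big(1+\frac1{n^2}\Big)^kv^K\le e^{1/n}v^K,
\end{equation}
where $E$ ranges over the children of $D$.

Let $T(D)$ be the number of internal nodes of the tree returned by a call on $D$. We show, by induction on $\ell:=\len(D)$, that
\begin{equation}\label{claim}
T(D)\le\ell\,e^{\ell/n}\,v^K,
\end{equation}
where $v$ is the volume in that call. If $v=0$, then $T(D)=0$. Otherwise $v\ge1$ and $\ell\ge1$, and all children have length at most $\ell-1$. By induction and \eqref{rec},
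\[
T(D)\le1+(\ell-1)e^{(\ell-1)/n}\sum_Ev(\cC^E)^K\le1+(\ell-1)e^{\ell/n}v^K\le\ell\,e^{\ell/n}v^K.
\]
At the root, $\ell=n$ and $v\le N^2$. Every internal node has at most $N$ children, so the number of leaves is at most
\[
e\,n\,N^{2K+1}=2^{O(\log^2N\,\log(pn))}.
\]
This proves Theorem~\ref{t-group}.

\bigskip

\noindent{\bf Analysis of the running time over $\F_2$.}~ The dimension reduction of Section~\ref{groups}, the traces, the volumes and the distribution $\pi$ are all computed in time $\poly(n,N)$ by Gaussian elimination. In step~\ref{s-bal}, the candidates for $M$ correspond to the subspaces of $D/V\cong\F_2^k$. Each is spanned by $k$ vectors, so there are at most $2^{k^2}\le2^{\log^2N}$ of them, and we try them all. One call therefore takes time $2^{O(\log^2N)}\poly(n)$. There are fewer than twice as many calls as leaves. This completes the proof of Theorem~\ref{t-main}.\qed

\section{Simulating hitting refutations by tree-like resolution over parities}\label{apps}

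Let $\Phi$ be an unsatisfiable CNF formula in $n$ variables. Say that a set of assignments \emph{falsifies} a clause if all its members do. A \emph{$\Hit$ refutation} of $\Phi$ of size $N$ is a partition of $\F_2^n$ into $N$ affine subspaces, each of which falsifies some clause of $\Phi$ \citep{FHRSV24}. The system $\Res$ is resolution over disjunctions of linear equations. \citet{IS20} showed that its tree-like refutations of $\Phi$ are polynomially equivalent to parity decision trees in which every leaf falsifies a clause of $\Phi$.

The leaves of such a tree form a $\Hit$ refutation. \citet{FHRSV24} proved that the converse translation must incur at least a quasi-polynomial loss. Theorem~\ref{t-main} shows that a quasi-polynomial loss is enough.

\begin{corollary}\label{c-hit}
If $\Phi$ has a $\Hit$ refutation of size $N\ge2$, then it has a tree-like $\Res$ refutation of size $2^{O(\log^2N\log\min\{n,N\})}\poly(n)$. Thus the two systems are quasi-polynomially equivalent.
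\end{corollary}

\begin{proof}
Give each subspace of the refutation its own colour, and apply Theorem~\ref{t-main}. A leaf of the tree meets only one part of the partition. It is therefore contained in that part, and falsifies the same clause.
\end{proof}

Every exponential lower bound for tree-like $\Res$ now carries over to $\Hit$, with a polynomial loss in the exponent. For instance, tree-like $\Res$ requires size $2^{\Omega(r)}$ for the pigeonhole principle with $r+1$ pigeons and $r$ holes \citep{IS20}, and for the ordering principle on $r$ elements \citep{G19}. Both formulas have $O(r^2)$ variables, so Corollary~\ref{c-hit} gives $\log^2N\cdot\log r=\Omega(r)$. The ordering principle has resolution refutations of polynomial size \citep{S96}. We obtain the following.

\begin{corollary}\label{c-lb}
These two formulas require $\Hit$ refutations of size $2^{\Omega(\sqrt{r/\log r})}$. In particular, $\Hit$ does not quasi-polynomially simulate resolution.
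\end{corollary}

A second consequence concerns randomness. A \emph{zero-error} randomized parity decision tree of size $s$ for $f$ is a distribution on trees of size at most $s$, with leaves labelled $0$, $1$ or ``?''. No tree gives a wrong value, and on each input the answer is ``?'' with probability at most $1/2$.

\begin{corollary}\label{c-zpp}
If $f:\F_2^n\to\{0,1\}$, $n\ge2$, has a zero-error randomized parity decision tree of size $s$, then it has a deterministic one of size $2^{O(\log^2(ns)\log n)}$.
\end{corollary}

\begin{proof}
Draw $n+1$ trees independently. The probability that some input receives ``?'' from all of them is at most $2^n2^{-(n+1)}<1$. For a draw in which this does not happen, the leaves labelled $0$ or $1$ form a coloured cover with at most $(n+1)s$ members.
\end{proof}

With bounded error no such statement holds: \citet{CHHNPS25} gave an exponential separation between the logarithms of the randomized and deterministic sizes.

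\medskip

We turn to the limits of Theorem~\ref{t-main}. The next result adapts the iterated AND--OR example and the Fourier argument of \citet{JRSW99} to parity queries, by composing with a small gadget.

\begin{theorem}\label{t-lower}
For infinitely many $N$, there is a two-coloured cover of $\F_2^n$ by $N$ subcubes, with $n=O(\log^2N)$, such that every parity decision tree resolving it has size $2^{\Omega(\log^2N)}$.
\end{theorem}

\begin{proof}
Let $\varphi_0$ be a single variable, and let
\[
\varphi_h:=(\varphi_{h-1}\wedge\varphi_{h-1})\vee(\varphi_{h-1}\wedge\varphi_{h-1}),
\]
where the four copies use disjoint variables. Put $w:=2^h$ and $r:=w^2$. By induction, $\varphi_h$ has $r$ variables and an odd number of satisfying assignments. It also has a DNF with $2^{w-1}$ terms and a CNF with $4^{w-1}$ clauses, all of width $w$. For $y\in\F_2^5$, let $g(y):=y_1y_2+y_3y_4+y_5$, and define
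\[
f(y^1,\ldots,y^r):=\varphi_h\big(g(y^1),\ldots,g(y^r)\big).
\]
The function $g$ takes each value $16$ times. Satisfying a term or falsifying a clause fixes $w$ values of $g$, and so defines a union of $16^w$ subcubes. This gives a coloured cover for $f$ with $N=(2^{w-1}+4^{w-1})16^w=2^{\Theta(w)}$ members, in dimension $n=5w^2$.

Write $\|\cdot\|$ for the sum of the absolute values of the Fourier coefficients. The function $(-1)^g$ has $16$ non-zero coefficients, each equal to $\pm1/4$, and its mean is $0$. Hence the products $\prod_{i\in S}(-1)^{g(y^i)}$, for $S\subseteq\{1,\ldots,r\}$, have pairwise disjoint Fourier supports and norms $4^{|S|}$. Regarding $f$ and $\varphi_h$ as real functions with values $0$ and $1$, we get
\[
\|f\|=\sum_S|\widehat{\varphi_h}(S)|\,4^{|S|}\ge2^{-r}4^r=2^r.
\]
The inequality holds because the coefficient of the full set is $2^{-r}$ times a sum of an odd number of signs. The indicator of an affine subspace has norm $1$, and $f$ is the sum of the indicators of the leaves of colour $1$. So any tree has at least $2^r=2^{\Omega(\log^2N)}$ leaves.
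\end{proof}

On these instances, Theorem~\ref{t-main} gives size $2^{O(\log^2N\log\log N)}$. We do not know whether the factor $\log\min\{n,N\}$ is needed in general.

Finally, it is essential that both colour classes have small covers, even if the members are disjoint. The function of \citet{CMS20}, which tests whether a tournament on $m$ vertices has a sink, equals $1$ on a disjoint union of $m$ subcubes. They proved that computing it on $x+y$ requires $\Omega(m)$ bits of randomized communication. A parity decision tree of size $s\le2^m$ would give a protocol with $O(\log s)$ equality tests, as in Corollary~\ref{c-query}, and hashing simulates each test with $O(\log m)$ bits. So this function requires size $2^{\Omega(m/\log m)}$.

\end{document}
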